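\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BJ}{\mathbb{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}
\title{Perfect integrability of orthosymplectic spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
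We prove that the transfer matrices of the rational $\fosp(m|2n)$ spin chain, for $m\ne 1$ and $m\ne 2n+2$, have a cyclic
vector and one-dimensional joint eigenspaces. This holds for every length, every regular diagonal twist, and all
non-resonant inhomogeneities, including the homogeneous chain. For the homogeneous $O(N)$ and $Sp(2n)$ magnets with a
regular unitary twist, the joint spectrum is therefore simple. We deduce the corresponding statement for the
trigonometric orthosymplectic $R$-matrices, with any parity sequence and generic $q$. The proof compares the algebra of
transfer matrices with functions on the arc space of a toric variety.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}
\

Hong and Tsymbaliuk~\cite{ht} computed the trigonometric orthosymplectic $R$-matrices for all parity sequences. These
matrices and their rational limits define the integrable lattice models of~\cite{re,mr,mdgl}. The algebras behind them
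are by now much better understood, see e.g.~\cite{nt,hl}. We turn to the basic question about the models themselves.
An $R$-matrix produces a commutative algebra of transfer matrices, the \emph{Bethe algebra}, and the Bethe ansatz
describes its eigenvalues. \emph{Do these eigenvalues determine the eigenvectors?}

For generic inhomogeneities the answer is positive and not hard, cf.~\cite{mn}. The model with a local Hamiltonian,
however, is the homogeneous one, where all inhomogeneities coincide. In type $A$ this case was settled by Mukhin, Tarasov
and Varchenko~\cite{mtv1,mtv2}, and for $\mathfrak{gl}(m|n)$ by Chernyak, Leurent and Volin~\cite{clv}. These proofs
present the Bethe algebra through a Wronskian map. For Gaudin models of all simple Lie algebras the answer is due
to~\cite{ffr,ry}, and uses opers. Lu~\cite{lu} named the resulting property \emph{perfect integrability} and conjectured
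it for quantum spin chains in general. We know of no earlier proof for the homogeneous chains of types $B,C,D$ or
$\fosp(m|2n)$, apart from low-rank coincidences with type $A$.

Let $V=\BC^{m|2n}$ and $\kappa=\frac{m-2n}{2}-1$. The chain of length $L$ has the state space $V^{\otimes L}$. It depends
on inhomogeneities $z=(z_1,\dots,z_L)\in\BC^L$ and on a twist $C$ in the maximal torus of $OSp(m|2n)$. We call $C$
\emph{regular} if its $m+2n$ diagonal entries are distinct. We call $z$ \emph{non-resonant} if
$z_a-z_b\notin\{1,\kappa\}$ for all $a\neq b$. When $\kappa\neq0$, the homogeneous point $z=0$ is non-resonant.
Let $B(z,C)\subset \mathrm{End}(V^{\otimes L})$ be the Bethe algebra, defined in Subsection~\ref{ssec:transfer}.

\begin{Thm}\label{thm:main}
Assume that $m\neq 1$ and $m\neq 2n+2$. Let $C$ be regular and $z$ be non-resonant.

\smallskip\noindent
(a) The $B(z,C)$-module $V^{\otimes L}$ has a cyclic vector and a cyclic covector. Hence $B(z,C)$ is a Frobenius algebra
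of dimension $(m+2n)^L$, it is maximal commutative in $\mathrm{End}(V^{\otimes L})$, and each of its joint eigenspaces
is one-dimensional.

\smallskip\noindent
(b) Suppose that $mn=0$, the entries of $C$ have modulus $1$, and all $z_a$ are purely imaginary (e.g.\ $z=0$).
Then $B(z,C)$ is diagonalizable and has $(m+2n)^L$ distinct joint eigenvalues.
\end{Thm}

Theorem~\ref{thm:trig} gives the analogue of (a) for the homogeneous chains built from the trigonometric
$R$-matrices of~\cite{ht}.

Our proof uses neither Wronskians nor Bethe vectors. We let the $z_a$ vary and introduce a module $\CM$ of
$V^{\otimes L}$-valued polynomials. It is cut out by the exchange relations and by vanishing conditions of high order
along $z_1-z_2=\kappa$, which depend on the twist. The leading terms of these conditions are the equations of an arc
space, and this bounds the size of $\CM$ from above. The leading terms of the transfer matrices are dual to functions on
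a second arc space, and this bounds the size of the Bethe algebra from below. By a theorem of Musta\c{t}\u{a} and a
classical $q$-series identity, the two bounds agree. Thus each weight component of $\CM$ is generated by one vector, and
cyclicity passes to every non-resonant fiber.

Several ingredients have known prototypes. Filtered spaces of polynomial solutions of exchange relations are used in
type $A$ in~\cite{mtv2,grtv}. Leading terms of Bethe algebras were determined for simple Lie algebras in~\cite{ir}.
The duality between symmetric polynomials and functions on arcs goes back to~\cite{fs}, and is developed for toric
varieties in~\cite{dfmm}. Our generating vector is analogous to the cyclic highest weight vector of~\cite{ffr} and to the
reference state for the companion twist in~\cite{rv}.

We do not treat non-regular twists, in particular the periodic chain, nor the series $\fosp(1|2n)$. For $m=2n+2$ we have
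$\kappa=0$, so the homogeneous point is itself resonant. We also do not study the equations satisfied by the Bethe roots.

\subsection{Outline}
\

\noindent
$\bullet$ In Section~\ref{sec:chains}, we define the transfer matrices and find their leading terms.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:arcs}, we compute the Hilbert series which serve as the two bounds.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:module}, we introduce $\CM$, bound its size, and construct its generators.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:proof}, we prove that these vectors generate $\CM$ and deduce Theorem~\ref{thm:main}.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:trig}, we pass to the trigonometric chains.


\section{Orthosymplectic spin chains}\label{sec:chains}

\subsection{Setup and notations}\label{ssec:setup}
\

All tensor products are graded. Let $V=V_0\oplus V_1\neq 0$ be a finite-dimensional superspace with a non-degenerate even
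form such that
\[
  (v,v')=\epsilon\,(-1)^{|v||v'|}(v',v),\qquad \epsilon=\pm1 .
\]
Let $\fg$ be the Lie superalgebra preserving the form. If $\epsilon=1$ and $\dim V=(m|2n)$, then $\fg=\fosp(m|2n)$.
Choose a homogeneous basis $\{v_i\}_{i\in\BI}$, where $\BI=\{\pm1,\dots,\pm r\}$ or $\BI=\{0,\pm1,\dots,\pm r\}$, such
that $(v_i,v_j)=\pm\delta_{i,-j}$. Write $\BI=\BI_0\sqcup\BI_1$ according to parity. The diagonal Cartan subalgebra
$\fh$ acts on $v_i$ by the weight $\varepsilon_i=-\varepsilon_{-i}$. We fix a regular twist:
\[
  Cv_i=c_iv_i,\qquad c_{-i}=c_i^{-1},\qquad c_0=1,\qquad c_i\neq c_j\ \text{ for } i\neq j .
\]
In particular, $c_i\ne\pm1$ for $i\neq0$.

Let $P$ be the graded flip of $V\otimes V$, and let $Q$ be its partial transpose with respect to the form. Then
$Q(v\otimes v')=(v,v')\sum_i\omega_i\,v_i\otimes v_{-i}$ for some signs $\omega_i$. With $d=\dim V_0-\dim V_1$, we have
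\[
  Q^2=dQ,\qquad PQ=QP=\epsilon Q,\qquad QC_1C_2=Q .
\]
The operator $P-Q$ is the action of the suitably normalized Casimir tensor of $\fg$. The rational $R$-matrix is
\begin{equation}\label{eq:R}
  R(x)=1-\frac{P}{x}+\frac{Q}{x-\kappa},\qquad \kappa=\frac d2-\epsilon .
\end{equation}
It satisfies the Yang--Baxter equation, as well as $R(x)R(-x)=1-x^{-2}$ and $R^{t_1}(x)=R(\kappa-x)$,
see~\cite{aacfr}. We always assume that $\kappa\neq0$.

\begin{Rem}\label{rem:flip}
Reversing the parity of $V$ changes the signs of $\epsilon,d,\kappa,P,Q$, so it replaces $R(x)$ by $R(-x)$. The resulting
chain is the original one with $z$ replaced by $-z$. We use this freedom in Section~\ref{sec:module}.
\end{Rem}

\subsection{Transfer matrices}\label{ssec:transfer}
\

Write $z_{ab}=z_a-z_b$. For an auxiliary copy $V_{(i)}$ of $V$, set
\[
  T_{(i)}(u)=R_{(i),L}(u-z_L)\cdots R_{(i),1}(u-z_1).
\]
An \emph{auxiliary module} consists of numbers $u_1,\dots,u_k$ and a subquotient $W$ of
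$V_{(1)}\otimes\dots\otimes V_{(k)}$ that is preserved by $T_{(1)}(u+u_1)\cdots T_{(k)}(u+u_k)$ for $L=1$, and hence for
all $L$. It is then a $\fg$-module, and we denote its supercharacter by $\chi_W$. Its \emph{transfer matrix} is
\[
  \sft_W(u)=\str_W\big(C^{\otimes k}\,T_{(1)}(u+u_1)\cdots T_{(k)}(u+u_k)\big).
\]
By the usual fusion argument~\cite{krs}, all the $\sft_W(u)$ commute with each other and with $\fh$. The Bethe algebra
$B(z,C)$ is generated by the coefficients of all $\sft_W(u)$, expanded at $u=\infty$. These coefficients are polynomial
in $z$.

Up to sign, the residue of $\sft_V(u)$ at $u=z_a$ equals
\begin{equation}\label{eq:K}
  K_a=R_{a,a-1}(z_{a,a-1})\cdots R_{a1}(z_{a1})\;C_a\;R_{aL}(z_{aL})\cdots R_{a,a+1}(z_{a,a+1}).
\end{equation}
Thus the $K_a$ commute with each other and with all transfer matrices.

A family of auxiliary modules is called \emph{spanning} if the differentials of the $\chi_W$ at $C$ span $\fh^*$.
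To construct one, take $\epsilon=1$, and let $W_k\subset V^{\otimes k}$ be the space of symmetric traceless tensors:
\[
  W_k=\bigcap_a\big(\Ker(P_{a,a+1}-1)\cap\Ker\,Q_{a,a+1}\big).
\]

\begin{Lem}\label{lem:spanning}
The $W_k$ with $(u_1,\dots,u_k)=(0,-1,\dots,1-k)$ form a spanning family of auxiliary modules.
\end{Lem}

\begin{proof}
We have $W_2=\Ker\,R(1)$ if $\kappa\neq1$, and $W_2=\mathrm{Im}\,R(-1)$ if $\kappa\ne-1$. By the Yang--Baxter equation,
both spaces are preserved by $T_{(1)}(u)T_{(2)}(u-1)$. Hence each $W_k$ is an auxiliary module.

If $m\geq1$, multiplication by the quadratic form is injective on the symmetric algebra of $V^*$. So the contraction
$S^kV\to S^{k-2}V$ is surjective, and
\begin{equation}\label{eq:chars}
  \sum_{k\geq0}\chi_{W_k}(C)\,y^k=(1-y^2)\prod_{i\in\BI_1}(1-yc_i)\prod_{i\in\BI_0}(1-yc_i)^{-1}.
\end{equation}
If $m=0$, this formula holds for the coefficients of $y^k$ with $k\leq n$. These determine the right-hand side, which is
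then an antipalindromic polynomial of degree $2n+2$. In both cases, if $h\in\fh$ annihilates all $d\chi_{W_k}$ at $C$,
the logarithmic derivative of~\eqref{eq:chars} gives
$\sum_i(-1)^{|v_i|}\varepsilon_i(h)\frac{yc_i}{1-yc_i}=0$. The $c_i$ are distinct, so $h=0$.
\end{proof}

\subsection{Leading terms}
\

Until Subsection~\ref{ssec:main-proof}, the $z_a$ are variables. We fix a spanning family and let $\CB$ be the
commutative algebra of operators on $V^{\otimes L}[z]$ generated by the coefficients of its transfer matrices and by the
symmetric polynomials in $z$.

For $I=(i_1,\dots,i_L)\in\BI^L$, let $v_I=v_{i_1}\otimes\dots\otimes v_{i_L}$, and let $o(I)$ be the number of odd
factors of $v_I$. For $0<\theta\leq\frac12$, we define the \emph{$\theta$-degree} on $V^{\otimes L}(z)$ by
\[
  \deg_\theta\Big(\sum_If_I(z)\,v_I\Big)=\max_I\big(\deg f_I+\theta\,o(I)\big).
\]
The \emph{top part} of a vector is its homogeneous component of highest $\theta$-degree. For $h\in\fh$, we write
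$h^{(a)}$ for the action of $h$ on the $a$-th factor.

\begin{Prop}\label{prop:leading}
For any $h\in\fh$ and $k\geq0$, there is an element $b_{h,k}\in\CB$ such that
\[
  b_{h,k}=\sum_a h^{(a)}z_a^k+(\text{terms of degree}<k\text{ in }z),\qquad
  \deg_{1/2}(b_{h,k}f)\leq\deg_{1/2}f+k\quad\text{for all } f.
\]
\end{Prop}

\begin{proof}
Expand each $R$-matrix in $\sft_W(u)$ as $1$ plus a series in $u^{-1}$. Write $\str_W$ as the supertrace over
$V^{\otimes k'}$ against a weight-preserving projector. Consider a term of the coefficient of $u^{-k-1}$ in which $l$ of
the $R$-matrices contribute non-trivially. It has degree at most $k+1-l$ in $z$, acts on at most $l$ sites, and commutes
with $\fh$.

If $l=1$, this term is diagonal, because the weights of $V$ are distinct. If $l\geq2$, it raises $\deg_{1/2}$ by at most
$k+1-l+\frac l2\leq k$. The terms of degree $k$ in $z$ come from $l=1$ and from the Casimir tensor $P-Q$. They add up to
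$-\sum_ah_W^{(a)}z_a^k$, where $h_W\in\fh$ is the gradient of $\chi_W$ at $C$. These gradients span $\fh$.
\end{proof}


\section{Arc spaces}\label{sec:arcs}

\subsection{A toric complete intersection}
\

We use the notations $(y)_\infty=\prod_{k\geq0}(1-y\sq^k)$ and $[k]=\prod_{j=1}^k(1-\sq^j)$. Let $\BJ=-\BJ$ be a subset
of $\BI$ with $|\BJ|\geq2$, and let $\ell$ be the number of \emph{blocks} $\{i,-i\}$ in $\BJ$. Consider the series
$X_i(t)=\sum_{k\geq0}X_{i,k}t^k$ and the ring
\[
  \CR_\BJ=\BC[X_{i,k}]_{i\in\BJ,\,k\geq0}\,\big/\,
  \big(\text{coefficients of } X_i(t)X_{-i}(t)-X_j(t)X_{-j}(t)\big)_{i,j\in\BJ}.
\]
It is multigraded, with $X_{i,k}$ contributing $s\,e^{\varepsilon_i}\sq^k$ to the Hilbert series.

We need the following theorem of Musta\c{t}\u{a}~\cite[Theorem 0.1, Propositions 1.4, 1.5]{mu}. \emph{If an irreducible
complex variety $Y$ is locally a complete intersection and has rational singularities, then its scheme of $k$-jets is
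reduced and irreducible of dimension $(k+1)\dim Y$, for every $k$.}

\begin{Lem}\label{lem:arcs}
The ring $\CR_\BJ$ has the Hilbert series
\[
  H_\BJ=(s^2)_\infty^{\,\ell-1}\prod_{i\in\BJ}(se^{\varepsilon_i})_\infty^{-1}.
\]
It embeds into the ring of functions of $s\in\BC^\times$, $a$ in the maximal torus, $\psi_k\in\BC$ and $\phi_k\in\fh$ via
\begin{equation}\label{eq:param}
  X_i(t)=s\,a^{\varepsilon_i}\exp\Big(\sum_{k\geq1}\big(\psi_k+\varepsilon_i(\phi_k)\big)t^k\Big).
\end{equation}
\end{Lem}

\begin{proof}
Let $Y\subset\BC^\BJ$ be the scheme on which all the products $X_iX_{-i}$ are equal. The fibers of their common value have
dimension $|\BJ|-\ell$, so $Y$ is a complete intersection of $\ell-1$ quadrics. At a singular point, the gradients of two
of the $\ell$ products vanish. Then the common value is $0$, and $X_i=X_{-i}=0$ for some $i\neq0$. This locus has
codimension at least $2$ in $Y$.

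Thus $Y$ is normal. It is a cone, so it is irreducible. Its points with non-zero coordinates form the torus
$\{(sa^{\varepsilon_i})_{i\in\BJ}\}$. So $Y$ is a normal toric variety and has rational singularities.

By Musta\c{t}\u{a}'s theorem, each jet scheme of $Y$ is an integral complete intersection. This gives the Hilbert series.
It also shows that the jets of the torus are dense, which gives the embedding.
\end{proof}

Fix a weight $\mu$ of $V^{\otimes L}$. Let $A_\mu$ be the graded subalgebra of $\bigoplus_I\BC[z]$, the sum taken over
the $v_I$ of weight $\mu$, generated by the elements
\[
  p_k=\Big(\sum_az_a^k\Big)_I,\qquad p_{h,k}=\Big(\sum_a\varepsilon_{i_a}(h)\,z_a^k\Big)_I\qquad(k\geq1,\ h\in\fh).
\]
By Proposition~\ref{prop:leading}, these are leading terms of elements of $\CB$ on the weight space $(V^{\otimes L})_\mu$.

\begin{Prop}\label{prop:A}
The Hilbert series of $A_\mu$ is the coefficient of $s^Le^\mu$ in $H_\BI$.
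\end{Prop}

\begin{proof}
The $s^Le^\mu$-component of $\CR_\BI$ is spanned by the coefficients, with respect to $z$, of the products
$X_{i_1}(z_1)\cdots X_{i_L}(z_L)$ with $v_I$ of weight $\mu$. Under~\eqref{eq:param}, the collection of these products
becomes
\[
  s^La^\mu\exp\Big(\sum_{k\geq1}\big(\psi_kp_k+p_{\phi_k,k}\big)\Big).
\]
In each degree, view this as a matrix whose rows are indexed by the pairs ($I$, monomial in $z$) and whose columns are
indexed by the monomials in $\psi,\phi$. By Lemma~\ref{lem:arcs}, its rows span the corresponding component of $\CR_\BI$.
Its columns span the corresponding component of $A_\mu$. The row and column ranks are equal.
\end{proof}

\subsection{Bosons and fermions}
\

Assume that $0\notin\BI_1$ and $|\BI_0|\geq2$. For $\mu=\sum_{j>0}\mu_j\varepsilon_j$, set
\[
  \nu(\mu)=\tfrac12\sum_{j\in\BI_1,\ j>0}\mu_j^2 .
\]

\begin{Prop}\label{prop:identity}
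The coefficient of $s^Le^\mu$ in the series
\begin{equation}\label{eq:upper-series}
  H_{\BI_0}\cdot\prod_{i\in\BI_1}\big(-s\,\sq^{1/2}e^{\varepsilon_i}\big)_\infty
\end{equation}
equals $\sq^{\nu(\mu)}$ times the Hilbert series of $A_\mu$.
\end{Prop}

\begin{proof}
Each odd block contributes $(s^2)_\infty/\big((sy)_\infty(s/y)_\infty\big)$ to $H_\BI$, where $y=e^{\varepsilon_j}$. It
contributes $(-s\sq^{1/2}y)_\infty(-s\sq^{1/2}/y)_\infty$ to~\eqref{eq:upper-series}. By Euler's expansions, the
coefficients of $y^{\pm l}$, $l\geq0$, in these two expressions are
\[
  (s^2)_\infty\sum_{k\geq0}\frac{s^{2k+l}}{[k]\,[k+l]}
  \qquad\text{and}\qquad
  \sq^{l^2/2}\sum_{k\geq0}\frac{s^{2k+l}\,\sq^{k(k+l)}}{[k]\,[k+l]}.
\]
The second is $\sq^{l^2/2}$ times the first. Indeed, after dividing by $(s^2)_\infty$, this is the Durfee rectangle
identity
\[
  \frac1{[a]\,[b]}=\sum_{c\geq0}\frac{\sq^{(a-c)(b-c)}}{[c]\,[a-c]\,[b-c]}.
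\]
It remains to apply Proposition~\ref{prop:A}.
\end{proof}


\section{A module of polynomials}\label{sec:module}

From here until Subsection~\ref{ssec:main-proof}, we assume that
\begin{equation}\label{eq:assume}
  \kappa\neq0,\qquad \dim V_1\text{ is even},\qquad \dim V_0\geq3\ \text{ if }\epsilon=1,\qquad
  \dim V_0\geq2\ \text{ if }\epsilon=-1 .
\end{equation}
This covers all cases of Theorem~\ref{thm:main}. For $m\geq3$ we take $\epsilon=1$. For $m\in\{0,2\}$ we have $n\geq1$,
and we reverse the parity as in Remark~\ref{rem:flip}.

\subsection{Definition of the module}
\

Let $\ell$ be the number of blocks in $\BI_0$. Set $p=\ell-1$ if $\epsilon=1$, and $p=\ell$ if $\epsilon=-1$. Thus
$p\geq1$. Consider the quadratic forms
\[
  \Phi_k(v)=(C^kv,v)\qquad (v\in V_0,\ 0\leq k<p).
\]

\begin{Lem}\label{lem:quadrics}
After rescaling the coordinates $X_i$ on $V_0$, the forms $\Phi_k$ span the same space as the differences
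$X_iX_{-i}-X_jX_{-j}$ with $i,j\in\BI_0$. In particular, they have a common zero $w\in V_0$ with all coordinates non-zero.
\end{Lem}

\begin{proof}
The coefficient of $X_iX_{-i}$ in $\Phi_k$ is $c_i^k+\epsilon c_i^{-k}$, up to a non-zero factor independent of $k$. Put
$\tau_i=c_i+c_i^{-1}$. These numbers are distinct for distinct blocks.

If $\epsilon=1$, the coefficient is a polynomial of degree $k$ in $\tau_i$, where $0\leq k\leq\ell-2$. If $\epsilon=-1$,
then $\Phi_0=0$, and for $1\leq k\leq\ell-1$ the coefficient is $c_i-c_i^{-1}\neq0$ times a polynomial of degree $k-1$ in
$\tau_i$. In both cases we get an $(\ell-1)\times\ell$ Vandermonde system for the products $X_iX_{-i}$. All its maximal
minors are non-zero, so its solutions form a line spanned by a vector with no zero entries.
\end{proof}

Let $s_a$ interchange $z_a$ and $z_{a+1}$, and set
\[
  S(x)=\frac{P\,R(x)}{1-x^{-1}}=\frac1{x-1}\Big(xP-1+\frac{\epsilon\,x\,Q}{x-\kappa}\Big).
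\]
We have $S(-x)S(x)=1$, and $S(0)=1$ because $\kappa\neq0$. By the Yang--Baxter equation, the operators
\[
  (\sigma_af)(z)=S_{a,a+1}(z_{a+1}-z_a)\,f(s_az)
\]
define an action of the symmetric group $\mathfrak S_L$ on $V^{\otimes L}(z)$ that commutes with $\CB$.

From now on we write $x=z_1-z_2$ and $K=K_1=C_1R_{1L}(z_{1L})\cdots R_{12}(x)$. We define $\CM$ to be the space of all
$f\in V^{\otimes L}[z]$ satisfying two conditions, both empty for $L=1$:
\begin{itemize}
\item[(M1)] $\sigma_af=f$ for all $a$;
\item[(M2)] $(x-1)^{-1}K^kf$ has no pole along the hyperplane $x=\kappa$, for $1\leq k\leq p$.
\end{itemize}
The factor $(x-1)^{-1}$ matters only when $\kappa=1$. The elements of $\CB$ are polynomial in $z$ and commute with the
$\sigma_a$ and with $K$. Hence $\CM$ is a $\CB$-module. It is the direct sum of its weight components $\CM_\mu$.

\begin{Prop}\label{prop:evaluation}
For any non-resonant $z^0\in\BC^L$, the evaluation map $\CM\to V^{\otimes L}$ at $z^0$ is surjective.
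\end{Prop}

\begin{proof}
Let $\Delta=\prod_{a\neq b}(z_{ab}-1)(z_{ab}-\kappa)$. The $\sigma_a$ make the trivial bundle with fiber $V^{\otimes L}$
over $\{\Delta\neq0\}$ an $\mathfrak S_L$-equivariant bundle. The stabilizer of $z^0$ acts trivially on the fiber over
$z^0$. To see this, move $z^0$ within its orbit so that equal coordinates are adjacent. The stabilizer is then generated
by some of the $\sigma_a$, which act on the fiber by $S(0)=1$.

Take a section with a prescribed value at $z^0$ that vanishes on the rest of the orbit. Its sum over $\mathfrak S_L$ is an
invariant section whose value at $z^0$ is a positive multiple of the prescribed one. Multiplying by a high power of the
symmetric polynomial $\Delta$, we obtain a polynomial satisfying (M1) and (M2).
\end{proof}

\subsection{The upper bound}
\

\begin{Lem}\label{lem:top}
Let $0<\theta<\frac12$, and let $\bar f$ be the top part of $f\in\CM$ with respect to $\deg_\theta$.

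\smallskip\noindent
(a) The vector $\bar f$ is symmetric: $\bar f(s_az)=P_{a,a+1}\bar f(z)$ for all $a$.

\smallskip\noindent
(b) Let $F$ be the component of $\bar f|_{z_1=z_2}$ whose first two tensor factors lie in $V_0$. Then $Q_{12}C_1^kF=0$ for
$0\leq k<p$.
\end{Lem}

\begin{proof}
(a) With $y=z_a-z_{a+1}$, condition (M1) reads
\[
  (y-1)(y-\kappa)f(s_az)=\big((yP-1)(y-\kappa)+\epsilon yQ\big)_{a,a+1}f(z).
\]
The operator $Q$ raises $\deg_\theta$ by at most $2\theta<1$. Comparing top parts gives (a).

\smallskip
(b) Substitute $z_1=z_2+x$ and treat $x$ as a parameter. Define a new degree, which counts the degree in $z_2,\dots,z_L$
plus $\theta$ times the number of odd factors at the sites $3,\dots,L$. Let $D=\deg_\theta f$. The new degree of $f$ is at
most $D$, and its component of new degree $D$ is $F$. Note that $F$ does not depend on $x$, and $P_{12}F=F$ by (a).

For $b\geq3$, the operator $R_{1b}(z_{1b})-1$ has new degree at most $\theta-1<0$. The operator $C_1R_{12}(x)$ has new
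degree $0$. So the component of $K^kf$ of new degree $D$ is $(C_1R_{12}(x))^kF$. Dropping the subscripts $12$, we conclude
from (M2) that
\begin{equation}\label{eq:regular}
  (x-1)^{-1}\big(C_1R(x)\big)^kF\quad\text{is regular at } x=\kappa\qquad(1\leq k\leq p).
\end{equation}
Since $R(x)F=(1-x^{-1})F+(x-\kappa)^{-1}QF$, the case $k=1$ gives $QF=0$.

Now let $1\leq k<p$, and suppose that $QC_1^jF=0$ for $0\leq j<k$. We have $QC_1^iC_2^jF=QC_1^{i-j}F$ and
$QC_1^{-j}F=QC_2^jF=\epsilon\,QC_1^jF$. Hence $Q$ annihilates $C_1^iC_2^jF$ whenever $|i-j|<k$, and $R(x)$ sends such a
vector to $C_1^iC_2^jF-x^{-1}C_1^jC_2^iF$. Iterating, we obtain
\[
  (x-1)^{-1}\big(C_1R(x)\big)^kF=x^{-1}\Big(C_1^k+\sum_{0<i<k}a_i\,C_1^iC_2^{k-i}\Big)F,\qquad a_i\in\BC[x^{-1}].
\]
Apply $C_1R(x)$ once more and take the residue at $x=\kappa\neq0$. As $|2i-k|<k$ for $0<i<k$, this residue equals
$\kappa^{-1}C_1QC_1^kF$. It vanishes by~\eqref{eq:regular}, which completes the induction.
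\end{proof}

\begin{Prop}\label{prop:upper}
For any $D\in\BZ_{\geq0}$, we have
\[
  \dim\{f\in\CM_\mu \mid \deg_{1/2}f\leq D+\nu(\mu)\}\ \leq\ \dim(A_\mu)_{\leq D}.
\]
\end{Prop}

\begin{proof}
A symmetric element $\sum_If_I(z)v_I$ of $V^{\otimes L}[z]$ is the same as a finitely supported functional on the
length $L$ part of the free supercommutative algebra on the variables $X_{i,k}$, where $i\in\BI$, $k\geq0$ and $X_{i,k}$
has the parity of $v_i$. The functional sends $X_{i_1}(z_1)\cdots X_{i_L}(z_L)$ to $\pm f_I(z)$.

The conditions of Lemma~\ref{lem:top}(b) say that this functional annihilates the ideal generated by the coefficients of
the series $\Phi_k\big(\sum_{i\in\BI_0}X_i(t)v_i\big)$. By Lemma~\ref{lem:quadrics}, the quotient by this ideal is
$\CR_{\BI_0}$ tensored with the exterior algebra on the odd variables. If each odd variable is given the extra degree
$\frac12$, the Hilbert series of this quotient is~\eqref{eq:upper-series}.

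Choose $0<\theta<\frac12$ with $(\frac12-\theta)L<\frac12$. For $D'\in\frac12\BZ$, a polynomial vector has
$\deg_{1/2}\leq D'$ if and only if it has $\deg_\theta\leq D'$. By Lemma~\ref{lem:top}, the space of such vectors in
$\CM_\mu$ has dimension at most the sum of the coefficients of $s^Le^\mu\sq^j$, $j\leq D'$, in~\eqref{eq:upper-series}.
We conclude by Proposition~\ref{prop:identity}.
\end{proof}

\subsection{The generating vectors}
\

Fix $w$ as in Lemma~\ref{lem:quadrics} and a weight $\mu$ of $V^{\otimes L}$. For each positive $j\in\BI_1$ with
$\mu_j\neq0$, choose the one of $\pm j$ that has the sign of $\mu_j$. Let $J$ be the set of chosen indices, and let
$l_j=|\mu_{|j|}|$ for $j\in J$. Set
\[
  U_k=\mathrm{Span}(w,Cw,\dots,C^kw)\oplus\mathrm{Span}(v_j)_{j\in J}.
\]
By the choice of $w$, the subspace $U_k$ is isotropic for $k<p$. Hence $Q$ vanishes on $U_k\otimes U_k$ for $k<p$.

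Identify $V^{\otimes L}[z]$ with $(V[t])^{\otimes L}$, and let $\bar\xi\in U_0^{\otimes L}[z]$ be the graded
symmetrization of
\[
  \bigotimes_{j\in J}\big(v_j\otimes tv_j\otimes\dots\otimes t^{\,l_j-1}v_j\big)\ \otimes\ w^{\otimes(L-\sum_jl_j)} .
\]
For each placement of the odd factors, the coefficient of $\bar\xi$ is a non-zero multiple of a product of Vandermonde
determinants in the variables at the odd sites. We have
$\deg_{1/2}\bar\xi=\sum_j\big(\binom{l_j}2+\frac{l_j}2\big)=\nu(\mu)$.

\begin{Prop}\label{prop:xi}
There is a vector $\xi\in\CM$ whose top part with respect to $\deg_{1/2}$ is $\bar\xi$.
\end{Prop}

\begin{proof}
On $U_0^{\otimes L}[z]$, condition (M1) is equivalent to
\[
  P_{a,a+1}(s_a+\partial_a)f=f,\qquad \text{where}\quad \partial_a=\frac{1-s_a}{z_a-z_{a+1}} .
\]
The operators $s_a+\partial_a$ satisfy the relations of $\mathfrak S_L$, hence so do the $P_{a,a+1}(s_a+\partial_a)$.
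Let $\xi$ be the average of $\bar\xi$ under this action. The action preserves the number of odd factors, and $\partial_a$
lowers the degree. So $\xi$ satisfies (M1) and has top part $\bar\xi$.

For $k<p$, the operator $K$ acts on $U_k^{\otimes L}(z)$ as $C_1(1-P_{1L}/z_{1L})\cdots(1-P_{12}/x)$, and maps it to
$U_{k+1}^{\otimes L}(z)$. Moreover, $R_{12}(x)\xi(z)=(1-x^{-1})P_{12}\,\xi(s_1z)$ by (M1). Therefore, for $1\leq k\leq p$,
the vector $(x-1)^{-1}K^k\xi$ has poles only along the hyperplanes $z_1=z_b$. Since $\kappa\neq0$, this gives (M2).
\end{proof}

Let $\xi_\mu\in\CM_\mu$ be the component of $\xi$ of weight $\mu$. When $V$ is purely even, $\xi=w^{\otimes L}$.

\begin{Prop}\label{prop:generic}
Over the field $\BC(z)$, the vector $\xi_\mu$ generates $(V^{\otimes L})_\mu\otimes\BC(z)$ under $K_1,\dots,K_L$.
\end{Prop}

\begin{proof}
We pass to top parts with respect to $\deg_{1/2}$. Let $Q^+$ be the component of $Q$ that maps $V_0\otimes V_0$ to
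$V_1\otimes V_1$. The operator $R_{ab}(z_{ab})$ has degree $0$, with top part $1+Q^+_{ab}/z_{ab}$. A product of two
operators of this type, even-even to odd-odd, vanishes if they share a site. So by~\eqref{eq:K}, $K_a$ has degree $0$ and
top part
\[
  \bar K_a=C_a+\sum_{b>a}\frac{C_aQ^+_{ab}}{z_{ab}}+\sum_{b<a}\frac{Q^+_{ab}C_a}{z_{ab}} .
\]
Vectors whose top parts are linearly independent over $\BC(z)$ are linearly independent. Hence it suffices to show that
the weight $\mu$ component of $\bar\xi$ is cyclic for the $\bar K_a$.

Define an operator $X$ on $V\otimes V$, vanishing on all tensors with an odd factor, by
\[
  X(v_i\otimes v_{i'})=(v_i,v_{i'})\sum_{j\in\BI_1}\frac{c_j}{c_j-c_i}\,\omega_j\,v_j\otimes v_{-j}\qquad(i,i'\in\BI_0).
\]
Then $[C_1,X]=C_1Q^+$ and $[C_2,X]=-Q^+C_2$. Set $G=\exp\big(\sum_{a<b}X_{ab}/z_{ab}\big)$. All double commutators vanish,
by the remark on shared sites. Therefore $G^{-1}C_aG=\bar K_a$. The operators $C_1,\dots,C_L$ have simple joint spectrum
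in the basis $\{v_I\}$, and $G$ preserves weights. It thus remains to prove that every $v_I$ of weight $\mu$ occurs in
$G\bar\xi$.

We have
\[
  X(w\otimes w)=\sum_{j\in\BI_1}g(c_j)\,\omega_j\,v_j\otimes v_{-j},\qquad
  \text{where}\quad g(y)=\big((1-C/y)^{-1}w,\,w\big).
\]
We claim that $g(c_j)\neq0$ for $j\in\BI_1$. The rational function $g$ has exactly $N_0=\dim V_0$ poles, all simple,
because $w$ has no zero coordinates. So it has $N_0$ zeros. Since $(C^kw,w)=0$ for $|k|<p$, it vanishes to order at least
$p$ at both $0$ and $\infty$. If $\epsilon=-1$, then $N_0=2p$, and there are no other zeros. If $\epsilon=1$, then
$g(y)+g(y^{-1})=(w,w)=0$. So $g(-1)=0$, and also $g(1)=0$ when $N_0$ is even. These account for the remaining $N_0-2p$
zeros. As $c_j\neq\pm1$, the claim follows.

Now let $v_I$ have weight $\mu$. Its coefficient in $G\bar\xi$ is a sum over the maximal sets $\pi$ of disjoint pairs
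$a<b$ with $i_a=-i_b\in\BI_1$. Indeed, the odd sites outside $\pi$ must carry exactly the odd factors of $\bar\xi$. By the
claim and the choice of $w$, the summand for $\pi$ is $\prod_{(a,b)\in\pi}z_{ab}^{-1}$ times a non-zero polynomial in the
variables outside $\pi$. The iterated residue along the pairs of a given $\pi$ kills all the other summands. Hence the
sum is non-zero.
\end{proof}


\section{Perfect integrability}\label{sec:proof}

\subsection{Freeness of the module}
\

\begin{Thm}\label{thm:free}
Under the assumptions~\eqref{eq:assume}, we have $\CM_\mu=\CB\,\xi_\mu$ for every weight $\mu$ of $V^{\otimes L}$.
Moreover, $\CM_\mu$ is free of rank one over the image of $\CB$ in the endomorphisms of $(V^{\otimes L})_\mu[z]$.
\end{Thm}

\begin{proof}
If $b\in\CB$ annihilates $\xi_\mu$, then $b$ vanishes on the whole weight space. This follows from
Proposition~\ref{prop:generic}, since $b$ commutes with the $K_a$.

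Fix $D\in\BZ_{\geq 0}$. Choose monomials in the $p_k$ and $p_{h,k}$ that form a basis of $(A_\mu)_{\leq D}$. Replacing each
$p_{h,k}$ by $b_{h,k}$, we obtain elements $b_1,\dots,b_M\in\CB$, where $M=\dim(A_\mu)_{\leq D}$. Their leading terms in
$z$ are linearly independent on the weight space. By the first paragraph, the vectors $b_i\xi_\mu\in\CM_\mu$ are then
linearly independent over $\BC$.

By Propositions~\ref{prop:leading} and~\ref{prop:xi}, we have $\deg_{1/2}(b_i\xi_\mu)\leq D+\nu(\mu)$. By
Proposition~\ref{prop:upper}, these $M$ vectors span all elements of $\CM_\mu$ of degree at most $D+\nu(\mu)$. As $D$ is
arbitrary, the result follows.
\end{proof}

\subsection{Proof of the main result}\label{ssec:main-proof}
\

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $z$ be a non-resonant point. Let $B'\subset B(z,C)$ be the subalgebra generated by the transfer matrices of a
spanning family. By Theorem~\ref{thm:free} and Proposition~\ref{prop:evaluation}, we have
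$B'\xi_\mu(z)=(V^{\otimes L})_\mu$. The algebra $B'$ contains the operators $b_{h,0}=\sum_ah^{(a)}$, hence also the
projections onto the weight spaces. So $\sum_\mu\xi_\mu(z)$ is a cyclic vector for $B'$.

To obtain a cyclic covector, transpose all tensor factors, auxiliary and physical, with respect to the form. This fixes
each $R$-matrix, reverses their order, and replaces $C$ by $C^{-1}$. Thus the transpose of $\sft_W(u)$ is a transfer
matrix of the chain with the sites in the reverse order and with the twist $C^{-1}$. Its auxiliary module is the dual
subquotient $W^*$. Since $\chi_{W^*}(C^{-1})=\chi_W(C)$, the $W^*$ again form a spanning family. Applying the previous
paragraph to this chain, we get a cyclic covector for $B'$.

A commutative algebra of operators with a cyclic vector acts by the regular representation and equals its own commutant.
Hence $B'=B(z,C)$, and this algebra is maximal commutative of dimension $(m+2n)^L$. The cyclic covector identifies the
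regular representation with its dual, so the algebra is Frobenius. Finally, a joint eigenvector annihilated by the cyclic
covector is annihilated by all covectors. So the joint eigenspaces are one-dimensional.

\smallskip
(b) We may take $V$ to be purely even. Equip it with the Hermitian form for which the $v_i$ are orthonormal. Then $P$ and
$Q$ are self-adjoint, so $R(x)^\dagger=R(\bar x)$.

The adjoint of $\sft_W(u)$ is the trace of the product of the matrices $R_{(i),a}(\bar u+\bar u_i-\bar z_a)$ in the reverse
order, with the twist $\bar C$. Transpose the auxiliary factors inside the trace. This restores the order of the physical
sites and replaces $\bar C$ by $\bar C^{-1}=C$. By the crossing relation $R^{t_1}(x)=R(\kappa-x)$, it replaces the
argument $\bar u+\bar u_i-\bar z_a$ by $\kappa-\bar u-\bar u_i-z_a$, where we used $\bar z_a=-z_a$.

Therefore $\sft_W(u)^\dagger$ is a transfer matrix of the same chain, for another auxiliary module. So $B(z,C)$ is closed
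under taking adjoints, and hence it is diagonalizable. By (a), its joint spectrum is simple.
\end{proof}

\begin{Rem}
The proof shows that the transfer matrices of the $W_k$ already generate $B(z,C)$. For the $O(N)$ and $Sp(2n)$ chains, it
also shows that the product state $w^{\otimes L}$ is cyclic. This state therefore has a non-zero pairing with every joint
eigencovector, at every non-resonant point.
\end{Rem}


\section{Trigonometric chains}\label{sec:trig}

\subsection{Fusion}
\

Let $\epsilon=1$, $\dim V=(m|2n)$ and $d=m-2n$, and assume that $m+2n>2$. Fix any parity sequence. Let $\hat R$ be the
braiding of $V\otimes V$ from~\cite[Theorem 4.6]{ht}. Its eigenvalues are $q^{-1}$, $-q$ and $q^{d-1}$.
By~\cite[Theorem 6.3, Proposition 6.8]{ht}, the trigonometric $R$-matrix is, up to a scalar factor,
\[
  \mathsf R(\zeta)=\frac{q\,P\,\varphi_\zeta(\hat R)}{(\zeta-1)(\zeta-q^{2-d})},
\]
where
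\[
  \varphi_\zeta(\lambda)=q^{-1}\zeta(\zeta-1)\lambda^{-1}+(1-q^{-2}+q^{-d}-q^{2-d})\,\zeta-q^{1-d}(\zeta-1)\lambda .
\]
It satisfies the Yang--Baxter equation and commutes with $C\otimes C$. For $q=e^{-\hbar/2}$ and $\zeta=e^{\hbar x}$, it
tends to the matrix $R(x)$ of~\eqref{eq:R} as $\hbar\to0$, see~\cite[Remark 6.5]{ht}. We also record that
\begin{equation}\label{eq:phi}
\begin{gathered}
  \varphi_\zeta(q^{-1})=(\zeta-q^{-2})(\zeta-q^{2-d}),\qquad
  \varphi_\zeta(-q)=(1-q^{-2}\zeta)(\zeta-q^{2-d}),\\
  \varphi_\zeta(q^{d-1})=(1-q^{-2}\zeta)(1-q^{2-d}\zeta).
\end{gathered}
\end{equation}
Set $W_k^q=\bigcap_a\Ker(\hat R_{a,a+1}-q^{-1})$ and
$\mathsf T_{(i)}(\zeta)=\mathsf R_{(i),L}(\zeta)\cdots\mathsf R_{(i),1}(\zeta)$.

\begin{Lem}\label{lem:q-fusion}
(a) The lattice of elements of $W_k^q$ with coordinates in $\BC[[\hbar]]$ reduces modulo $\hbar$ onto $W_k$.

\smallskip\noindent
(b) The space $W_k^q$ is preserved by $\mathsf T_{(1)}(\zeta)\mathsf T_{(2)}(q^2\zeta)\cdots\mathsf T_{(k)}(q^{2k-2}\zeta)$.
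\end{Lem}

\begin{proof}
(a) The operator $\hat R$ reduces to $P$. The operator $\hbar^{-2}\varphi_{q^{-2}}(\hat R)$ annihilates $W_2^q$
by~\eqref{eq:phi}, and it reduces to $P\big((1-\kappa)(1-P)+Q\big)$. So the reduction of the lattice lies in $W_k$.

For the dimensions, we use the Drinfeld--Kohno theorem, see~\cite{dr}, and~\cite{ge} for Lie superalgebras. It states
that, over $\BC((\hbar))$, the braid group representation on $V^{\otimes k}$ given by $\hat R$ is isomorphic to the
monodromy of the Knizhnik--Zamolodchikov connection with residues $\frac{\hbar}{2\pi\mathrm i}(P_{ab}-Q_{ab})$. On $W_k$
this connection is scalar, and every braid generator acts by $e^{\hbar/2}=q^{-1}$. Hence $\dim W_k^q\geq\dim W_k$.

\smallskip
(b) By the Yang--Baxter equation, $\mathsf T_{(1)}(\zeta)\mathsf T_{(2)}(q^2\zeta)$ preserves both
$\Ker\,\varphi_{q^{-2}}(\hat R)$ and $\mathrm{Im}\,\varphi_{q^2}(\hat R)$. If $d\neq4$, then $\kappa\neq1$, and the first
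space has dimension at most $\dim\Ker\,R(1)=\dim W_2$. By (a), it equals $W_2^q$. If $d=4$, then $\hat R$ is
diagonalizable, and the second space equals $W_2^q$ by~\eqref{eq:phi}. This proves (b) for $k=2$, hence for all $k$.
\end{proof}

\subsection{Perfect integrability for generic $q$}
\

By Lemma~\ref{lem:q-fusion}(b), we can define the commuting transfer matrices of the homogeneous trigonometric chain:
\[
  \sft^q_k(\zeta)=\str_{W_k^q}\big(C^{\otimes k}\,\mathsf T_{(1)}(\zeta)\cdots\mathsf T_{(k)}(q^{2k-2}\zeta)\big).
\]

\begin{Thm}\label{thm:trig}
Assume that $m\neq1$ and $m\neq2n+2$. Fix a parity sequence, a length $L$, and a regular twist $C$ with complex entries.
Over $\BC(q^{1/2})$, the algebra generated by the coefficients of the $\sft_k^q(\zeta)$ has a cyclic vector and a cyclic
covector on $V^{\otimes L}$. Hence it is a maximal commutative Frobenius algebra with one-dimensional joint eigenspaces.
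The same holds for all but finitely many complex values of $q^{1/2}$.
\end{Thm}

\begin{proof}
For generic $u\in\BC$, Lemma~\ref{lem:q-fusion}(a) shows that $\sft_k^q(e^{\hbar u})$ has entries in $\BC[[\hbar]]$ and
reduces modulo $\hbar$ to $\sft_{W_k}(u)$ at $z=0$. By Lemma~\ref{lem:spanning} and the proof of
Theorem~\ref{thm:main}(a), these reductions have a cyclic vector and a cyclic covector, both with complex coordinates.
By Nakayama's lemma, the same vector and covector are cyclic over $\BC((\hbar))$, and therefore over $\BC(q^{1/2})$.

Their cyclicity is the non-vanishing of two determinants, which involve finitely many coefficients of finitely many
$\sft_k^q(\zeta)$. So it persists for all but finitely many values of $q^{1/2}$.
\end{proof}


\end{document}
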